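\documentclass[11pt]{article}
\usepackage[a4paper, nohead, scale={0.7,0.7}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[boxruled,vlined]{algorithm2e}

\newtheorem{defi}{Definition}[section]
\newtheorem{theo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}

\newcommand{\diagram}[2]{
\draw[help lines] (0.5,0.5) rectangle (#1+.5,#1+.5);
\foreach \y [count=\x] in {#2} {\fill (\x,\y) circle (.22);}
}

\begin{document}

\title{Whether a wreath-closed class has finitely many simple permutations
  is decidable in linear time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bassino, Bouvel, Pierrot and Rossin showed how to decide in time
${\mathcal O}(n\log n)$ whether a wreath-closed permutation class, given by a
basis of total length $n$, has finitely many simple permutations. We give a
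short proof of their theorem, with the bound improved to ${\mathcal O}(n)$. A
pin sequence is encoded by its directions alone. Each basis element then
forbids at most four factors, which are found by deleting extreme points one
at a time.
\end{abstract}

\section{Introduction}

A permutation class is described by the patterns that its members avoid, and
one would like to read its properties from this description. Albert and
Atkinson \cite{AA05} singled out a useful property: a class with finitely many
simple permutations has a finite basis and an algebraic generating function.

Brignall, Huczynska and Vatter \cite{BHV08} proved that a long simple
permutation contains a long parallel alternation, wedge simple permutation or
proper pin sequence. Brignall, Ru\v{s}kuc and Vatter \cite{BRV08} deduced that
the property is decidable from a finite basis $B$, pin sequences being the hard
case. For wreath-closed classes, Bassino, Bouvel, Pierrot and Rossin
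\cite{BBPR10} obtained an algorithm of complexity ${\mathcal O}(n\log n)$,
where $n=\sum_{\pi\in B}|\pi|$. They later extended their method to all finite
bases, at a cost exponential in the number of basis elements \cite{BBPR15}.

We give a simpler proof of the theorem of \cite{BBPR10}. The plan is the one
introduced there: start from \cite{BHV08}, turn simple patterns into forbidden
factors, and use the Aho--Corasick automaton. What changes is the encoding. The
pin words of \cite{BRV08,BBPR10} locate the points with respect to an extra
origin, so that a word determines a permutation. We record only the directions
of the pins. A word then stands for up to two permutations, according to
whether the first two points form $12$ or $21$. This ambiguity is harmless,
because a pin sequence in which the word occurs after the first letter contains
\emph{both} of them.

This observation removes the need for numerals, for the order on pin words, for
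their recoding, and for the distinction between strict and quasi-strict words.
Moreover the words of a permutation are forced once their last letter is
chosen, which replaces the results of \cite{BBR11} on points in knight
position. Finally, alternations and wedges are handled by a scan in place of
the pattern matching algorithm of \cite{AAAH01}, and this saves the logarithm.

Directions of pins and their elementary properties come from \cite{BHV08}. The
fact that skipping a pin creates a block is used in \cite{BBPR10}, and in the
work of Brignall and Jarvis on pin classes \cite{BJ24}. A related encoding of
chains in graphs appears in \cite{BCJO19}.

Section~\ref{sec:background} gives the definitions, states the two results that
we quote, and deals with alternations and wedges. Section~\ref{sec:words}
relates patterns to factors, and Section~\ref{sec:algo} gives the algorithm.
The two quoted results, the theorem of \cite{BHV08} and the Aho--Corasick
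construction, are also taken as known in \cite{BBPR10}. For completeness, an
appendix gives a short proof of the first.

\section{Background}\label{sec:background}

\subsection{Definitions}

In all our sets of points, no two points lie on a common horizontal or vertical
line. A permutation $\sigma$ is identified with its diagram
$\{(i,\sigma_i)\}$, and a finite set of points \emph{forms} the permutation to
which it is order isomorphic. We say that $\sigma$ \emph{contains} the
\emph{pattern} $\pi$, and write $\pi\le\sigma$, if a subset of $\sigma$ forms
$\pi$. For an antichain $B$, the \emph{class} $Av(B)$ with \emph{basis} $B$
consists of the permutations that contain no element of $B$. The eight
\emph{symmetries} of the square act on diagrams and preserve containment.

A point $p$ \emph{separates} two points, or two sets of points, if they lie
strictly on opposite sides of the horizontal line through $p$, or of the
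vertical line through $p$. A \emph{block} of $\sigma$ is a subset $X$ such that
no point of $\sigma\setminus X$ separates two points of $X$. Equivalently, the
positions of $X$ are consecutive and so are its values. A permutation is
\emph{simple} if no proper subset with at least two points is a block. A class
is \emph{wreath-closed} if all its basis elements are simple; this is the
definition used in \cite{BBPR10}, following \cite{AA05}.

If $B$ contains $1$, $12$ or $21$, then $Av(B)$ consists of monotone
permutations, and finitely many of them are simple. No permutation of length
$3$ is simple. So from now on $B$ is a finite set of simple permutations of
length at least $4$. Such a permutation has neither its minimum nor its maximum
at an end.

The \emph{bounding box} of a set of points is the smallest axis-parallel
rectangle containing it.

\begin{defi}
A \emph{pin sequence} is a sequence of points $(p_1,\ldots,p_m)$, $m\ge3$, such
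that each $p_i$ with $i\ge3$ lies outside the bounding box of
$\{p_1,\ldots,p_{i-1}\}$ and separates $p_{i-1}$ from $\{p_1,\ldots,p_{i-2}\}$.
Thus $p_i$ lies directly to the left of, to the right of, above or below this
box, and its \emph{direction} $d_i$ is $L$, $R$, $U$ or $D$ accordingly. The
\emph{word} of the sequence is $d_3\cdots d_m$.
\end{defi}

These are the proper pin sequences of \cite{BRV08}; see Figure~\ref{fig}. A
word on $\{L,R,U,D\}$ is \emph{alternating} if consecutive letters are
perpendicular, that is, if it has no factor in
\[
F_0=\{LL,LR,RL,RR,UU,UD,DU,DD\}.
\]

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.3]
\begin{scope}[scale=1.3]
\draw (6,2)--(2.6,2) (5,5)--(5,1.6) (1,4)--(5.4,4) (2,7)--(2,3.6)
      (7,6)--(1.6,6);
\foreach \x/\y in {3/3,4/1,6/2,5/5,1/4,2/7,7/6} {\fill (\x,\y) circle (.17);}
\node[left] at (3,3) {\small $p_1$};
\node[left] at (4,1) {\small $p_2$};
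\node[right] at (6,2) {\small $p_3$};
\node[right] at (5,5) {\small $p_4$};
\node[left] at (1,4) {\small $p_5$};
\node[left] at (2,7) {\small $p_6$};
\node[right] at (7,6) {\small $p_7$};
\end{scope}
\begin{scope}[shift={(12,0)}]\diagram{8}{2,4,6,8,1,3,5,7}\end{scope}
\begin{scope}[shift={(22,0)}]\diagram{9}{2,4,6,8,1,9,7,5,3}\end{scope}
\begin{scope}[shift={(33,0)}]\diagram{8}{2,8,6,4,1,3,5,7}\end{scope}
\end{tikzpicture}
\caption{A pin sequence with word $RULUR$, and the permutations $\alpha^1_4$,
  $\alpha^2_4$, $\alpha^3_4$.}
\label{fig}
\end{center}
\end{figure}

\subsection{Known results and the easy cases}

For $k\ge2$, let
\begin{align*}
\alpha^1_k&=2\ 4\cdots(2k)\ \ 1\ \ 3\ 5\cdots(2k-1),\\
\alpha^2_k&=2\ 4\cdots(2k)\ \ 1\ \ (2k+1)\cdots5\ 3,\\
\alpha^3_k&=2\ \ (2k)\cdots6\ 4\ \ 1\ \ 3\ 5\cdots(2k-1).
\end{align*}
Up to symmetry and a bounded number of points, these are the parallel
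alternations and the two types of wedge simple permutations.

\begin{theo}[\cite{BHV08}; see also \cite{BRV08} and the appendix]\label{thm:bhv}
A class has infinitely many simple permutations if and only if it contains
arbitrarily long pin sequences or, for some $t\in\{1,2,3\}$ and some symmetry
$s$, it contains $s(\alpha^t_k)$ for all $k$.
\end{theo}

\begin{theo}[\cite{AC75}]\label{thm:ac}
Let $F$ be a set of non-empty words on a fixed alphabet, of total length
$\ell$. A complete deterministic automaton with ${\mathcal O}(\ell)$ states
that accepts exactly the words having a factor in $F$ can be built in time
${\mathcal O}(\ell)$.
\end{theo}

Say that a permutation has
\begin{itemize}
\item \emph{shape $1$} if it reads $u\,1\,v$ with $u$ and $v$ increasing;
\item \emph{shape $2$} if it reads $u\,1\,v$ with $u$ increasing and $v$
  decreasing;
\item \emph{shape $3$} if it reads $2\,u\,1\,v$ with $u$ decreasing and $v$
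  increasing.
\end{itemize}
Each shape is tested by one scan. The shapes are variants of the juxtapositions
in \cite[Section~2]{BRV08}.

\begin{lem}\label{lem:shape}
A simple permutation $\pi$ of length at least $4$ is contained in $\alpha^t_k$
for some $k$ if and only if it has shape $t$.
\end{lem}

\begin{proof}
If $\pi$ has shape $t$, replace each entry $x$ of $u$ by $2x$ and each entry
$x$ of $v$ by $2x+1$. This gives an occurrence of $\pi$ in $\alpha^t_k$ for
$k>|\pi|$.

Conversely, take an occurrence of $\pi$ in $\alpha^t_k$. If $t=1$, then $\pi$
consists of two increasing runs and does not begin with its minimum, so it has
shape $1$. If $t=2$ the occurrence uses the entry $1$, and if $t=3$ it uses
both $1$ and $2$, since otherwise $\pi$ would have its minimum or its maximum
at an end. So $\pi$ inherits the shape of $\alpha^t_k$.
\end{proof}

\section{Pattern containment and direction words}\label{sec:words}

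Each direction orders the points of a set: $U$ from top to bottom, $R$ from
right to left, and so on. Pin sequences can be described by these orders.

\begin{lem}\label{lem:rank}
Let $d_3\cdots d_m$ be a word and let $d_2$ be either direction perpendicular
to $d_3$. Then $(p_1,\ldots,p_m)$ is a pin sequence with this word if and only
if, for $3\le i\le m$,
\begin{itemize}
\item[$(*)$] $d_{i-1}$ is perpendicular to $d_i$, and among $p_1,\ldots,p_i$
  the point $p_i$ comes first in direction $d_i$ and second in direction
  $d_{i-1}$.
\end{itemize}
\end{lem}

\begin{proof}
For $m=3$ this is the definition. For $m\ge4$, we may assume by induction that
both descriptions apply to $(p_1,\ldots,p_{m-1})$, and by symmetry that
$d_{m-1}=U$. Then $p_{m-1}$ is above all earlier points and has some of them on
either side, so only a horizontal line can separate it from them. The
horizontal line through $p_m$ does so exactly when $p_m$ is second highest. In
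that case $p_m$ is outside the bounding box of the others exactly when it is
leftmost or rightmost.
\end{proof}

\begin{lem}\label{lem:basic}~
\begin{itemize}
\item[(a)] Let $w$ be a non-empty alternating word and $\tau\in\{12,21\}$.
  There are pin sequences with word $w$ whose first two points form $\tau$, and
  they all form the same permutation.
\item[(b)] In a pin sequence, $p_j$ separates no two of $p_1,\ldots,p_{j-2}$.
\item[(c)] In a pin sequence, if $a<b<c$ then $(p_a,p_b,p_{b+1},\ldots,p_c)$ is
  a pin sequence with word $d_{b+1}\cdots d_c$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Condition $(*)$ just prescribes the position and the value at which each
new point is inserted.

(b) One line through $p_j$ has all these points on one side and $p_{j-1}$ on
the other. The second line misses their bounding box.

(c) For $b<i\le c$, the point $p_i$ still separates its predecessor $p_{i-1}$
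from the earlier points, and it is still beyond all of them in direction $d_i$.
\end{proof}

Let $F(\pi)$ be the set of words of the pin sequences that form $\pi$. It may
be empty. The next theorem is the heart of the proof.

\begin{theo}\label{thm:factor}
Let $\pi$ be a simple permutation of length at least $4$, and let
$P=(p_1,\ldots,p_m)$ be a pin sequence with word $d_3\cdots d_m$.
\begin{itemize}
\item[(i)] If $P$ contains $\pi$, then $d_3\cdots d_m$ has a factor in
  $F(\pi)$.
\item[(ii)] If $d_4\cdots d_m$ has a factor in $F(\pi)$, then $P$ contains
  $\pi$.
\end{itemize}
\end{theo}

\begin{proof}
(i) Let $X\subseteq P$ form $\pi$. Let $a<b$ be its two smallest indices and
$c$ its largest. If $p_i\notin X$ for some $b<i<c$, then by
Lemma~\ref{lem:basic}(b) the set $X\cap\{p_1,\ldots,p_{i-1}\}$ is a block of
$X$. It contains $p_a$ and $p_b$ but not $p_c$, contrary to simplicity. So
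$X=\{p_a,p_b,p_{b+1},\ldots,p_c\}$, and $d_{b+1}\cdots d_c\in F(\pi)$ by
Lemma~\ref{lem:basic}(c).

(ii) Let $d_{b+1}\cdots d_c$, with $b\ge3$, be the word of a pin sequence that
forms $\pi$, and let $\tau$ be the pattern of the first two points of that
sequence. The point $p_b$ lies between $p_{b-2}$ and $p_{b-1}$ in one
coordinate and beyond both in the other. So it forms $12$ with one of them and
$21$ with the other. Choose $a\in\{b-2,b-1\}$ such that $\{p_a,p_b\}$ forms
$\tau$. By Lemma~\ref{lem:basic}(c) and (a), $(p_a,p_b,p_{b+1},\ldots,p_c)$
forms $\pi$.
\end{proof}

\begin{cor}\label{cor:words}
The class $Av(B)$ contains arbitrarily long pin sequences if and only if
infinitely many words on $\{L,R,U,D\}$ have no factor in
$F_B=F_0\cup\bigcup_{\pi\in B}F(\pi)$.
\end{cor}

\begin{proof}
The word of a pin sequence in $Av(B)$ is alternating by Lemma~\ref{lem:rank}.
Once its first letter is removed, it has no factor in $F_B$, by (ii).
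Conversely, a non-empty word with no factor in $F_B$ is the word of a pin
sequence by Lemma~\ref{lem:basic}(a), and this sequence is in $Av(B)$ by (i).
\end{proof}

\section{From the finiteness problem to the search for a cycle}\label{sec:algo}

It remains to compute $F(\pi)$, which we do by reading pin sequences from the
end. As in \cite{BBPR10}, operations on entries and indices take unit time.

\begin{lem}\label{lem:peel}
For a permutation $\pi$ of length $m\ge4$, the set $F(\pi)$ consists of at most
four words of length $m-2$, and it can be computed in time ${\mathcal O}(m)$.
\end{lem}

\begin{proof}
Try each of the four values of $d_m$, and do the following for
$i=m,m-1,\ldots,3$. By $(*)$, the point $p_i$ must be the first of the $i$
remaining points in direction $d_i$, and $d_{i-1}$ must be a perpendicular
direction in which $p_i$ comes second. If there is no such direction, abandon
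the attempt. Otherwise record $d_{i-1}$ and delete $p_i$.

For $i\ge4$ a point cannot be second from both ends, so $d_{i-1}$ is forced.
The choice of $d_2$ is immaterial. By Lemma~\ref{lem:rank}, the words
$d_3\cdots d_m$ of the successful attempts are exactly the elements of
$F(\pi)$.

Keep the remaining points in two doubly linked lists, ordered by position and
by value, and initialized from $\pi$ and $\pi^{-1}$. Each step then takes
constant time.
\end{proof}

For example, $F(3142)=\{RU,UL,LD,DR\}$ and $F(2413)=\{UR,RD,DL,LU\}$. So
$Av(3142)$ contains the spirals with words $(URDL)^k$, whereas the pin
sequences in $Av(2413,3142)$ have bounded length.

\medskip

\begin{algorithm}[H]
\KwIn{a finite set $B$ of simple permutations of length at least $4$}
\KwOut{whether the set of simple permutations in $Av(B)$ is finite or infinite}
\BlankLine
\ForEach{symmetry $s$ and $t\in\{1,2,3\}$}{
  \If{no element of $s^{-1}(B)$ has shape $t$}{\Return infinite\;}
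}
compute $F_B$ and its Aho--Corasick automaton, and delete the final states\;
\eIf{a cycle is reachable from the initial state}{\Return infinite\;}{\Return finite\;}
\caption{The decision procedure}\label{alg}
\end{algorithm}

\begin{theo}\label{thm:main}
Given the finite basis $B$ of a wreath-closed class, one can decide whether
$Av(B)$ has finitely many simple permutations in time ${\mathcal O}(n)$, and in
particular in time ${\mathcal O}(n\log n)$, where $n=\sum_{\pi\in B}|\pi|$.
\end{theo}

\begin{proof}
Bases with an element of length less than $4$ were dealt with in
Section~\ref{sec:background}. For the others, run Algorithm~\ref{alg}. By
Lemma~\ref{lem:shape}, no element of $s^{-1}(B)$ has shape $t$ if and only if
$Av(B)$ contains $s(\alpha^t_k)$ for all $k$.

A word has no factor in $F_B$ if and only if its path in the automaton meets no
final state. So the last test finds a cycle if and only if there are infinitely
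many such words. By Corollary~\ref{cor:words}, this means that $Av(B)$ contains
arbitrarily long pin sequences. The answer is therefore correct by
Theorem~\ref{thm:bhv}.

Each of the $24$ rounds of the loop takes time ${\mathcal O}(n)$. By
Lemma~\ref{lem:peel}, the set $F_B$ has total length ${\mathcal O}(n)$ and is
computed in time ${\mathcal O}(n)$. The same time bound holds for building the
automaton, by Theorem~\ref{thm:ac}, and for a depth-first search for a cycle.
\end{proof}

\paragraph*{Open problem}
A polynomial algorithm for arbitrary finite bases is conjectured in
\cite{BBPR10}. The argument above does not give one. An occurrence of a
non-simple pattern may skip pins in many places, and the proof of
Theorem~\ref{thm:factor}(i) breaks down.

\appendix
\section{A proof of Theorem~\ref{thm:bhv}}

This appendix uses only the definitions and Lemma~\ref{lem:basic}(b). The
results, the outline and the final wedge argument are those of \cite{BHV08}. In
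place of their analysis of converging pin sequences we use partition
refinement, a standard tool for modular decomposition (see \cite{EGMS94}).

\subsection{The conditions are sufficient}

Each $\alpha^t_k$ is simple. Indeed, a block with at least two points has an
even entry and an odd entry, so it contains the entry $1$. It then contains
$2$, hence all even entries, hence all values up to $2k$. For $t=2$ it also
contains $2k+1$, which stands between $1$ and $3$.

Now let $(p_1,\ldots,p_m)$ be a long pin sequence. Two of its last five
directions agree. So, after dropping at most three final points, we may assume
that $d_m=d_j$ for some $3\le j<m$. Let $M$ be minimal among the blocks with at
least two points. It forms a simple permutation, and we show that $|M|\ge m-1$.

Let $a<b$ be the two smallest indices in $M$. Since $p_{i+1}$ separates $p_i$
from $p_a$ for $i\ge b$, we have $M=\{p_a,p_b,p_{b+1},\ldots,p_m\}$. Suppose
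$p_i\in M$ with $3\le i<m$. Then $M$ contains $p_{i-1}$ or all of
$p_1,\ldots,p_{i-2}$. Otherwise $p_i$ would separate two points outside $M$
that $p_m$ does not separate, by Lemma~\ref{lem:basic}(b), and one of these two
would separate $p_i$ from $p_m$. Taking $i=a$ shows that $a\le2$. As $d_j=d_m$,
the point $p_j$ then separates $p_a$ from $p_m$, so $b\le j<m$. Taking $i=b$
now shows that $b\le3$, as required.

\subsection{The conditions are necessary}

An \emph{alternation of size $N$} is a sequence of points
$l_1,r_1,\ldots,l_N,r_N$ of increasing heights in which every $l_i$ is to the
left of every $r_j$.

\begin{lem}\label{lem:tree}
Let $\sigma$ be a simple permutation of length at least $4$, with highest point
$z$.
\begin{itemize}
\item[(i)] Any two points $p_1,p_2$ of $\sigma\setminus\{z\}$ begin a pin
  sequence in $\sigma$ that ends at $z$.
\item[(ii)] If the pin sequences in $\sigma$ have at most $k$ points, and
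  $\sigma$ is long enough in terms of $k$ and $N$, then a symmetric image of
  $\sigma$ contains an alternation of size $N$.
\end{itemize}
\end{lem}

\begin{proof}
Build a tree of subsets of $\sigma$ with root $\sigma\setminus\{z\}$. Given a
node $X$ with at least two points, the horizontal and vertical lines through
the points of $\sigma\setminus X$ cut the plane into cells. The children of $X$
are its non-empty intersections with the cells. There are at least two, as $X$
is not a block, so the tree is finite and has $|\sigma|-1$ leaves. By induction
from the root, the bounding box of a node contains no further point of
$\sigma$.

(i) Let $X_0\supset X_1\supset\cdots$ be the nodes containing $p_1$, put
$X_{-1}=\sigma$, and let $p_2\in X_h\setminus X_{h+1}$. Suppose that the last
point chosen is in $X_j\setminus X_{j+1}$, with $j\ge0$, and that the earlier
ones are in $X_{j+1}$. By the definition of children, some point $q\notin X_j$
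separates the last point from $X_{j+1}$. As $q$ is outside the bounding box of
$X_j$, we may append it. Moreover $q\in X_{j-1}$, because no point outside
$X_{j-1}$ separates two points of $X_j$. Continuing in this way, we reach
$X_{-1}\setminus X_0=\{z\}$ with a pin sequence of $h+3$ points.

(ii) By this construction the tree has height at most $k$. So if $\sigma$ is
long enough, some node $X$ has more than $N^4$ children. The points that cut
$X$ lie directly to the left of, to the right of, above or below its bounding
box. Those on one of the four sides must cut $X$ into more than $N$ non-empty
strips, and by symmetry we take this side to be the left. Choose $r_i\in X$ in
the $(i+1)$-th of these strips from the bottom, and choose a point $l_i$ on the
left that separates this strip from the $i$-th.
\end{proof}

Fix $k\ge3$, and let $\sigma$ be a sufficiently long simple permutation whose
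pin sequences have at most $k$ points. We show that $\sigma$ contains some
$s(\alpha^t_k)$. This completes the proof of Theorem~\ref{thm:bhv}, since there
are finitely many pairs $(s,t)$ and $\alpha^t_k\le\alpha^t_{k+1}$.

Apply Lemma~\ref{lem:tree}(ii), and then the Erd\H{o}s--Szekeres theorem twice
to select pairs $(l_i,r_i)$. Up to symmetry, $\sigma$ contains an alternation
of size $N=k^2+1$ in which the abscissas of the $l_i$ are monotone, and so are
those of the $r_i$. If both increase or both decrease, the alternation contains
$\alpha^1_{N-1}$ or its reverse, and we are done. Otherwise, after a half-turn
and a relabelling if necessary, it is a V whose points read
$l_N,\ldots,l_1,r_1,\ldots,r_N$ from left to right.

Let $Q_j$ be the closed region between the vertical lines through $l_j$ and
$r_j$ and below the horizontal line through $r_j$. These regions increase with
$j$. By Lemma~\ref{lem:tree}(i) there is a pin sequence $(p_1,\ldots,p_m)$ that
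begins with $l_1,r_1$ and ends at the highest point. As $mk<N$, we have
$p_m\notin Q_{mk}$. Let $i$ be least such that $p_i\notin Q_{ik}$. Then
$i\ge3$, and $p_1,\ldots,p_{i-1}$ lie in $Q_{(i-1)k}$. So they are lower than
all points of
\[
W=\{l_j,r_j:(i-1)k<j\le ik\}\subseteq Q_{ik},
\]
and their abscissas are between the two arms of $W$.

If $d_i\in\{U,D\}$, the abscissa of $p_i$ is between those of two earlier pins.
Being outside $Q_{ik}$, the point $p_i$ is then above $W$. So $W\cup\{p_i\}$
forms $(2k-1)\cdots3\ 1\ (2k+1)\ 2\ 4\cdots(2k)$, which is $\alpha^2_k$ after a
half-turn.

If $d_i\in\{L,R\}$, then $p_i$ is higher than some earlier pin $q$ and lower
than another. Being outside $Q_{ik}$, it is to the left or to the right of $W$.
So $W\cup\{q,p_i\}$ forms
\[
2\ \ (2k+1)\cdots5\ 3\ \ 1\ \ 4\ 6\cdots(2k+2)
\quad\text{or}\quad
(2k+1)\cdots5\ 3\ \ 1\ \ 4\ 6\cdots(2k+2)\ \ 2.
\]
Deleting $3$ and $2k+2$ from the first gives $\alpha^3_k$, and the second is
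the reverse of $\alpha^3_{k+1}$. \qed

\end{document}
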